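\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rigidity from the regularity of one strong bundle]{Rigidity of
conservative partially hyperbolic diffeomorphisms from the regularity of one
strong bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth volume preserving partially hyperbolic diffeomorphisms $f$ of
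closed three-manifolds. Leguil, Xu and Zhang asked whether the center foliation
of $f$ must be absolutely continuous when the stable and unstable bundles are
$C^2$ and jointly integrable. We show that the answer is yes. It follows that
every such diffeomorphism with $C^{1,1}$ stable and unstable bundles, jointly
integrable or not, is smoothly conjugate to an algebraic model, up to finite
covers and iterates. No hypothesis on the center is needed.

We also find the exact amount of regularity that forces rigidity. Assume that
$E^s\oplus E^u$ is Lipschitz and integrable, with center exponent $\chi\ge0$.
Then $f$ is algebraic if and only if $E^u$ is of class $C^{1,\beta}$ along the
$su$-leaves, where $\beta=1-\chi/\htop(f)$. Examples show that no smaller
exponent suffices, and that $E^u$ cannot be replaced by $E^s$ when $\chi>0$.
\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small partial hyperbolicity; center
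foliation; absolute continuity; smooth rigidity; joint integrability}

\noindent\textbf{\small AMS Subject Classification:} {\small 37D30; 37C15; 37C86}

\section{Introduction}

\subsection{Invariant bundles and the center foliation}

The invariant bundles of a smooth hyperbolic system are usually not smooth, and
extra regularity of these bundles tends to single out algebraic systems. This
paper concerns the partially hyperbolic version of this principle in dimension
three.

We begin with some notation. Throughout, $M$ is a closed connected Riemannian
three-manifold, and $f$ is a $C^\infty$ diffeomorphism of $M$. We always assume
that $f$ is \textbf{conservative}, meaning that it preserves a smooth volume $m$
of total mass one. We also assume that $f$ is \textbf{partially hyperbolic}:
there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line
bundles and an integer $k\ge1$ such that, at every point,
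\[
\|Df^k|_{E^s}\|<\min\{1,\|Df^k|_{E^c}\|\},\qquad
\max\{1,\|Df^k|_{E^c}\|\}<\|Df^k|_{E^u}\|.
\]
The strong bundles $E^s$ and $E^u$ are tangent to invariant foliations $\W^s$ and
$\W^u$. We write $E^{su}=E^s\oplus E^u$. In all cases considered below, $E^c$ is
tangent to an invariant foliation $\W^c$ as well. The topological entropy
$\htop(f)$ is positive. The symbol $C^{1,\beta}$ stands for differentiability
with $\beta$-H\"older derivative, so that $C^{1,1}$ means a Lipschitz derivative.

A foliation is \textbf{absolutely continuous} if volume disintegrates along its
leaves into measures equivalent to leafwise volume. A variant of the definition
asks that holonomies preserve null sets. A $C^1$ foliation has both properties.
The center foliation can fail to be absolutely continuous even when $E^{su}$ is
smooth and integrable, as examples of Katok \cite{Mil} and Gogolev \cite{Gog}
show.

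\subsection{Smooth rigidity in low dimensions}

Avez \cite{Avez} proved that an area preserving Anosov diffeomorphism of $\T^2$
with smooth invariant bundles is smoothly conjugate to a linear one. Ghys
\cite{Ghys} and Hurder and Katok \cite{HK} developed the corresponding theory for
three-dimensional Anosov flows, and lowered the regularity required.

For partially hyperbolic diffeomorphisms of three-manifolds, Carrasco, Pujals and
Rodriguez Hertz \cite{CPH} asked for a smooth classification when all three
bundles are smooth. Results under further hypotheses appear in \cite{CPH,MM}.
Leguil, Xu and Zhang \cite{LXZ} recently obtained such a classification in the
conservative case, using work of Avila, Viana and Wilkinson \cite{AVW}. They need
only two hypotheses: that $E^s$ and $E^u$ are $C^{1,1}$, and that $\W^c$ is
absolutely continuous. They also show that the second hypothesis follows from the
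first if $E^{su}$ is not integrable. The integrable case is left open in
\cite[Question 2]{LXZ}:
\begin{quote}
Suppose that $E^{su}$ is integrable and that $E^s$ and $E^u$ are $C^2$. Is the
center foliation absolutely continuous?
\end{quote}

\subsection{Characterizing algebraic systems by the regularity of one bundle}

Our aim is to answer this question, and to determine how much regularity is
really needed. Suppose that $E^{su}$ is Lipschitz and integrable. By \cite{LXZ},
the center Lyapunov exponent is then the same number $\chi$ at every point.
Replacing $f$ by $f^{-1}$ if necessary, we may assume $\chi\ge0$. We will
establish the equivalence
\begin{equation}\label{eq:goal}
f\text{ is algebraic}\quad\Longleftrightarrow\quad
E^u\text{ is }C^{1,\beta}\text{ along the $su$-leaves},\qquad
\beta=1-\frac{\chi}{\htop(f)}.
\end{equation}
Here \emph{algebraic} means smoothly conjugate, up to finite covers and iterates,
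to one of the maps in Definition \ref{def:model}. The center foliation of such a
map is smooth, so the question has a positive answer.

The right hand side of \eqref{eq:goal} is weaker than the hypothesis of the
question in three ways. It involves only one bundle, it concerns only directions
tangent to the $su$-leaves, and for $\chi>0$ it asks for fewer than two
derivatives. The exponent $\beta$ is optimal, and the endpoint is included.

\subsection{Proof strategy: Stretching rectangles}

Each $su$-leaf carries two transverse line fields and an area form, which $f$
multiplies by $e^{-\chi}$. Such data determine a connection. Proving that this
connection is flat is the classical route to rigidity for Anosov systems, see
\cite{Avez,Kanai}. Under our hypothesis the connection form is merely continuous,
so its curvature need not be a function. We work instead with its integral around
rectangles bounded by stable and unstable arcs. This integral is a periodic cycle
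functional in the sense of Katok and Kononenko \cite{KK}, and it is invariant
under $f$.

The dynamics turns any rectangle into a long and thin one. On thin rectangles of
unit length, the regularity of $E^u$ bounds the functional by a constant times
$(\text{area})^\beta$. If $\chi=0$, this gives a bounded curvature, which the Hopf
argument shows to be constant on almost every leaf. The constant is zero because
large rectangles have much more area than perimeter. If $\chi>0$, the loss of area
competes with the growth in length. At the critical exponent the two balance, and
we decide the matter by comparing volume with the measure of maximal entropy.

Flatness means that leafwise area is a product measure in the coordinates of a
topological model. Density of the strong leaves then forces both factors to be
Lebesgue measure, and this makes the model coordinates differentiable.

\subsection{Overview of the paper}

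Section \ref{sec:cond} records the results we quote, and constructs the area form
and the model coordinates. Section \ref{sec:curv} contains the main technical
step, the vanishing of curvature in Theorem \ref{thm:flat}. In Section
\ref{sec:char} we deduce that $\W^c$ is a $C^1$ foliation. The equivalence
\eqref{eq:goal} is Theorem \ref{thm:main}, and the answer to the question is
Corollary \ref{cor:answer}. Section \ref{sec:ex} shows that the hypotheses are
sharp.

\section{Conditions on the $su$-foliation}\label{sec:cond}

The following theorem collects the results of \cite[\S1.2 and \S1.4]{LXZ} that we
use.

\begin{thm}[Leguil--Xu--Zhang]\label{thm:LXZ}
Assume that $E^{su}$ is Lipschitz.
\begin{enumerate}[label=(\alph*)]
\item The bundle $E^{su}$ is $C^\infty$, the bundles $E^s$ and $E^u$ are $C^1$,
and $f$ is dynamically coherent; in particular $\W^c$ exists. The function
$\log\|Df|_{E^c}\|$ is continuously cohomologous to a constant $\chi$.
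\item If $E^{su}$ is not integrable, then $E^c$ is $C^\infty$.
\item If $\W^c$ is absolutely continuous, then $E^c$ is $C^\infty$. If in addition
$f$ is Anosov, then up to a finite cover and an iterate it is $C^\infty$ conjugate
to an automorphism of $\T^3$.
\item If $\W^c$ is absolutely continuous and $E^s,E^u$ are $C^{1,1}$, then all
three bundles are $C^\infty$. Up to a finite cover and an iterate, $f$ is then
$C^\infty$ conjugate to one of the following: an affine automorphism of a
nilmanifold; the time-one map of a constant roof suspension of a hyperbolic
automorphism of $\T^2$; the time-one map of a smooth time change of the geodesic
flow of a closed hyperbolic surface.
\end{enumerate}
\end{thm}

The algebraic systems that occur in the integrable case are the following.

\begin{defn}\label{def:model}
A \textbf{model} is a map $L:N\to N$ of one of two types.
\begin{enumerate}[label=(\Roman*)]
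\item $N=\T^3$, and $L$ is a hyperbolic automorphism.
\item $N$ is the quotient of $\T^2\times\R$ by $(v,t+1)\sim(Bv,t)$, and
$L(v,t)=(Av,t+\rho)$. Here $\rho\in\R$, the matrices
$A,B\in\mathrm{SL}(2,\Z)$ commute, and $A$ is hyperbolic.
\end{enumerate}
\end{defn}

Up to finite covers and iterates, type (II) includes the time-one maps of constant
roof suspensions, as well as the non-hyperbolic affine maps of $\T^3$ with positive
entropy. The next statement is the integrable case of the topological
classification in \cite{Ham}; see also \cite{GS} and the summary in
\cite[\S2.3]{LXZ}.

\begin{thm}\label{thm:top}
If $E^{su}$ is integrable, then up to a finite cover and an iterate, $f$ is
topologically conjugate to a model.
\end{thm}

Finite covers and positive iterates change neither the regularity of the bundles
nor the ratio $\chi/\htop(f)$. Part (c) of the following assumption is therefore
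no restriction.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The bundle $E^{su}$ is Lipschitz and integrable, and $\chi\ge0$. We denote
the smooth foliation tangent to $E^{su}$ by $\F$, and put $\lambda=e^\chi$ and
$\beta=1-\chi/\htop(f)$.
\item The bundle $E^u$ is \textbf{leafwise $C^{1,\beta}$}: in a finite smooth
foliated atlas for $\F$, its first derivatives along the plaques are uniformly
$\beta$-H\"older on each plaque.
\item The three bundles carry orientations preserved by $f$, and there is a
homeomorphism $H:M\to N$ with $H\circ f=L\circ H$ for a model $L$.
\end{enumerate}
\end{assumption}

This assumption is in force up to and including Proposition \ref{prop:C1}. Our
first lemma provides the leafwise area.

\begin{lem}\label{lem:area}
There is a continuous $1$-form $\alpha$ with kernel $E^{su}$ and
$f^*\alpha=\lambda\alpha$. In each smooth foliation chart of $\F$, with transverse
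coordinate $z$, it has the form $a(z)\,dz$. The leafwise area form $\omega$ defined
by $m=\alpha\wedge\omega$ satisfies
\begin{equation}\label{eq:scale}
f^*\omega=\lambda^{-1}\omega .
\end{equation}
It is smooth along leaves, and its leafwise derivatives are continuous on $M$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:LXZ}(a), there is a continuous nonvanishing section $e_c$ of
$E^c$ with $Df\,e_c=\lambda\,e_c\circ f$. Define $\alpha$ by $\alpha(e_c)=1$ and
$\alpha|_{E^{su}}=0$. In a foliation chart we have $\alpha=a\,dz$, with $a$
continuous.

For a path $\gamma$ in a leaf, let $j(\gamma)$ be the derivative of the holonomy of
$\F$ along $\gamma$, measured with $\alpha$ at both ends. Since $f$ preserves $\F$
and multiplies $\alpha$ by a constant, $j(f\gamma)=j(\gamma)$. For a path from $x$
to $y$ inside a plaque, $j(\gamma)=a(y)/a(x)$. Thus $j(\gamma)\to1$ uniformly as the
length of $\gamma$ tends to zero. Iterating forwards or backwards, we obtain $j=1$
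on all stable and unstable arcs. Hence $a$ is constant on plaques. The claims about
$\omega$ follow, since $m$ is smooth and invariant.
\end{proof}

In particular, $\alpha$ has local $C^1$ primitives. We next transport the linear
structure of the model to $M$.

\begin{lem}\label{lem:coord}
The model has type {\rm(I)} if $\chi>0$ and type {\rm(II)} if $\chi=0$. There is a
continuous action $(s,u)\mapsto T^{s,u}$ of $\R^2$ on $M$ with the following
properties.
\begin{enumerate}[label=(\alph*)]
\item The map $(s,u)\mapsto T^{s,u}x$ is a universal covering of the leaf $\F(x)$.
It sends the lines $u=\mathrm{const}$ onto stable leaves, and the lines
$s=\mathrm{const}$ onto unstable leaves.
\item The closures of $\W^s(x)$ and of $\W^u(x)$ both contain $\F(x)$.
\item There is $b>0$ such that $M$ is covered by continuous charts
$(v,t)\in\R^2\times\R$ of the following kind. The plaques of $\F$ are
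$\{t=\mathrm{const}\}$, those of $\W^c$ are $\{v=\mathrm{const}\}$, and
\[
T^{s,u}(v,t)=\big(v+(b^ts,\,b^{-t}u),\,t\big).
\]
\item If $\chi>0$, then $f\circ T^{0,u}=T^{0,\mu u}\circ f$ for a number
$\mu>\lambda$, and $\htop(f)=\log(\lambda\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\chi=0$, then $f$ preserves the $\alpha$-length of center arcs, so it is not
expansive. If $\chi>0$, then $f$ is Anosov, hence expansive. This determines the
type of the model.

In both cases we will use the following remark. Suppose that $H$ maps each stable
leaf into a line of the model. Then it maps it homeomorphically onto that line.
Indeed, the map is continuous and injective. By uniform continuity of $H^{-1}$, arcs
of a fixed small length have images of length bounded below. The same holds for
unstable leaves.

\emph{Case $\chi=0$.} The matrices $A$ and $B$ have common eigenvectors $v_s,v_u$.
Let $b^{-1}$ and $b$ be the moduli of the corresponding eigenvalues of $B$. The
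frame $(b^tv_s,\,b^{-t}v_u,\,\partial_t)$ is well defined on $N$ up to signs. Again
up to signs, $L$ multiplies its members by constants $\mu^{-1}$, $\mu$ and $1$.
Since $f$ contracts stable arcs, $L$ is not an isometry, and we may label the
eigenvectors so that $\mu>1$.

Consider two nearby points of $N$. If their forward orbits stay close and are
asymptotic, then they lie on a short $v_s$-segment. The same holds for backward
orbits and $v_u$. If their full orbits stay close, then they lie on a short
$\partial_t$-segment. Hence $H$ maps stable, unstable and center arcs to segments in
these three directions. By the remark above, it maps the leaves of $\F$ onto the
tori $\{t=\mathrm{const}\}$. Since $\W^s$ and $\W^u$ are oriented, the eigenvalues of
$B$ are positive. Let $T$ be the action generated by $b^tv_s$ and $b^{-t}v_u$,
conjugated by $H$. Properties (a) and (c) are clear, and (b) holds because the
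eigenlines of $A$ are dense in $\T^2$.

\emph{Case $\chi>0$.} Choose lifts to the universal covers with
$\tilde H\circ\tilde f=L\circ\tilde H$. The lift of $\alpha$ has a $C^1$ primitive
$\tau$. Since $\lambda\ne1$, we can add a constant to achieve
$\tau\circ\tilde f=\lambda\tau$. The periods of $\alpha$ define a linear functional
$\xi$ on $\R^3$ with $\xi\circ L=\lambda\xi$, such that $w=\tau-\xi\circ\tilde H$ is
invariant under deck transformations. Thus $w$ is bounded and
$w\circ\tilde f=\lambda w$, which forces $w=0$. Hence $\tilde H$ maps the lifted
leaves of $\F$ onto the translates of the invariant plane $P=\ker\xi$.

The images of stable and unstable arcs yield nonzero vectors of $P$ that are
contracted by $L$ and by $L^{-1}$, respectively. So $L|_P$ has a contracted
eigenvector $v_s$ and an expanded eigenvector $v_u$, and $H$ maps $\W^s$ and $\W^u$
onto the corresponding linear foliations. The eigenvalue $\mu$ of $v_u$ is positive,
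since $f$ preserves the orientation of $E^u$. The third eigenvalue of $L$ is
$\lambda$, so $\htop(f)=\log(\lambda\mu)$. Let $T^{s,u}$ be translation by
$sv_s+uv_u$, conjugated by $H$. This gives (a). The characteristic polynomial of $L$
has no root $\pm1$, so it is irreducible over $\mathbb{Q}$. Every eigenline is
therefore dense in $\T^3$, which gives (b).

By compactness, the arcs $\{T^{0,u}x:0\le u\le1\}$ have uniformly bounded length. So
the $n$-th iterate of an unstable arc has length $O(\mu^n)$. By partial
hyperbolicity, this length grows at an exponential rate larger than $\lambda$. Hence
$\mu>\lambda$, and (d) holds.

Finally, let $y$ be the difference of the $\tilde H$-images of the endpoints of a
center arc. Then $L^{-n}y\to0$ and $|L^ny|=O(\lambda^n)$ as $n\to\infty$. Since
$\mu>\lambda$, the vector $y$ lies in the $\lambda$-eigenline. This gives (c), with
$b=1$.
\end{proof}

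\section{Curvature estimates for rectangles}\label{sec:curv}

Let $X$ be the unit vector field that spans $E^u$ and points in the direction of
increasing $u$. Let $Y$ be the section of $E^s$ with $\omega(X,Y)=1$. Reversing the
sign of $s$ if necessary, we assume that $Y$ points in the direction of increasing
$s$. By Theorem \ref{thm:LXZ}(a) and Lemma \ref{lem:area}, both fields have leafwise
derivatives that are continuous on $M$. The field $X$ is $C^1$ on $M$, and so is the
function $\varphi$ defined by the first of the identities
\[
Df\,X=e^{\varphi}\,X\circ f,\qquad Df\,Y=\lambda^{-1}e^{-\varphi}\,Y\circ f.
\]
The second identity follows from \eqref{eq:scale}.

Write $\dv$ for the leafwise divergence with respect to $\omega$. We define a
continuous leafwise $1$-form $\theta$ by
\begin{equation}\label{eq:theta}
\theta(X)=-\dv X,\qquad\theta(Y)=\dv Y .
\end{equation}
Up to sign, this is the connection form of the connection in \cite{Kanai}, but we
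only need the formula. By Assumption \ref{ass}(b), the function $\dv X$ is uniformly
$\beta$-H\"older along leaves.

\begin{defn}
Let $x\in M$, and let $I,J$ be nondegenerate compact intervals. The
\textbf{rectangle} $R=R(x;I,J)$ is the set $I\times J$, viewed as a subset of the
universal cover of $\F(x)$ by Lemma \ref{lem:coord}(a). Its \textbf{area} and its
\textbf{total curvature} are
\[
\area(R)=\int_R\omega,\qquad\Delta(R)=\int_{\partial R}\theta .
\]
\end{defn}

The boundary $\partial R$ consists of two stable and two unstable arcs. Both
quantities are additive under subdivision, and they depend continuously on $x$ and on
the endpoints of $I$ and $J$. The same continuity holds for the lengths of the sides.
For fixed $I$ and $J$, the area and the side lengths therefore lie between two
positive constants. We write $|\gamma|$ for the length of an arc $\gamma$.

\begin{lem}\label{lem:inv}
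Along the leaves of $\F$ we have $f^*\theta=\theta+d\varphi$. Consequently
$\Delta(fR)=\Delta(R)$ for every rectangle $R$.
\end{lem}

\begin{proof}
Let $Z$ be a leafwise $C^1$ vector field tangent to $\F$, with
$Df\,Z=e^gZ\circ f$. Since $f$ multiplies $\omega$ by a constant,
\[
\dv Z=(\dv f_*Z)\circ f=e^g\,(\dv Z)\circ f+Zg .
\]
For $Z=X$ and $g=\varphi$, this gives $(f^*\theta)(X)=\theta(X)+X\varphi$. For $Z=Y$
and $g=-\varphi-\chi$, it gives $(f^*\theta)(Y)=\theta(Y)+Y\varphi$.
\end{proof}

The next lemma is the only place where Assumption \ref{ass}(b) enters the argument.

\begin{lem}\label{lem:thin}
For every $l>0$ there are $\delta,C>0$ with the following property. If a rectangle
$R$ has an unstable side $\gamma$ with $|\gamma|\le l$ and a stable side of length
$\ell\le\delta$, then
\[
C^{-1}\ell\,|\gamma|\le\area(R)\le C\ell\,|\gamma|
\qquad\text{and}\qquad|\Delta(R)|\le C\ell^{\beta}.
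\]
\end{lem}

\begin{proof}
The line fields $E^s$ and $E^u$ are $C^1$ and uniformly transverse. Their holonomies
inside a leaf of $\F$, along arcs of bounded length, are therefore uniformly
bi-Lipschitz. For small $\delta$, all stable arcs crossing $R$ thus have length
comparable to $\ell$, and all unstable arcs crossing $R$ have length comparable to
$|\gamma|$. This gives the area estimate.

The stable sides contribute $O(\ell)$ to $\Delta(R)$. Parametrize the unstable sides
$\gamma,\gamma'$ as orbits of $X$. Their initial points are $O(\ell)$ apart in the
leaf. By Gronwall's inequality, so are the points of the two orbits at any time
$r\in[0,l+1]$. Both sides end on the same stable arc, so transversality gives
$|\gamma'|=|\gamma|+O(\ell)$. It follows that
\[
\Big|\int_\gamma\theta-\int_{\gamma'}\theta\Big|
\le\int_0^{\min\{|\gamma|,|\gamma'|\}}
\big|\dv X(\gamma(r))-\dv X(\gamma'(r))\big|\,dr+O(\ell)=O(\ell^\beta).\qedhere
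\]
\end{proof}

We can now prove the main technical result.

\begin{thm}\label{thm:flat}
Under Assumption \ref{ass}, $\Delta(R)=0$ for every rectangle $R$.
\end{thm}

\begin{proof}
We distinguish three cases. Put $\chi^u=\int\varphi\,dm$. When $\chi>0$, let $\mu$ be
as in Lemma \ref{lem:coord}(d).

\medskip\noindent\emph{Case 1: $\chi=0$.} Here $\beta=1$, and $f$ preserves $\omega$.
Let $R$ be a rectangle with short sides, and let $\gamma$ be one of its unstable
sides. Take the first $n\ge0$ with $|f^n\gamma|\ge1$. Then
$|f^n\gamma|\le\max\|Df\|$, and the stable sides of $f^nR$ are still short. Lemmas
\ref{lem:inv} and \ref{lem:thin} give
\begin{equation}\label{eq:dom}
|\Delta(R)|=|\Delta(f^nR)|\le C\area(f^nR)=C\area(R),
\end{equation}
with $C$ independent of $R$. By additivity, \eqref{eq:dom} holds for all rectangles.
On each leaf, $\Delta$ therefore extends to a signed measure whose density with
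respect to $\omega$ is bounded by $C$.

To choose these densities measurably, let $R_j(x)$ be the rectangle
$R(x;[0,s],[0,u])$ whose two sides at $x$ have length $1/j$, and put
\[
K(x)=\limsup_{j\to\infty}\frac{\Delta(R_j(x))}{\area(R_j(x))}.
\]
This is a bounded Borel function on $M$. By Lebesgue differentiation on each leaf,
$\Delta(R)=\int_RK\omega$ for all $R$. Since $\Delta$ and $\omega$ are invariant,
$K\circ f=K$ almost everywhere on each leaf, and hence $m$-almost everywhere.

We apply the Hopf argument. The function $K$ is an almost everywhere limit of Birkhoff
averages of continuous functions, and forward and backward averages agree almost
everywhere. So there is a set $\Omega$ of full volume such that $K(x)=K(y)$ whenever
$x,y\in\Omega$ lie on a common stable leaf or on a common unstable leaf. Since $\F$ is
smooth, $\Omega$ has full area in almost every leaf. Each leaf has local $C^1$
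coordinates in which $\W^s$ and $\W^u$ are the coordinate lines. By Fubini's theorem,
$K$ is essentially constant on almost every leaf.

Let $\F(x)$ be such a leaf, and let $\kappa$ be the constant. The rectangle
$R=R(x;[0,n],[0,n])$ has area at least $cn^2$ and perimeter at most $Cn$, with
$c,C>0$ independent of $n$. Hence
\[
|\kappa|\,cn^2\le|\Delta(R)|\le Cn\,\|\theta\|_\infty ,
\]
and $\kappa=0$. Thus $\Delta$ vanishes on almost every leaf, and by continuity on
every leaf.

\medskip\noindent\emph{Case 2: $\chi>0$ and $\chi^u=\log\mu$.} Now $f$ is a
conservative Anosov diffeomorphism with unstable bundle $E^c\oplus E^u$. The logarithm
of its unstable Jacobian is cohomologous to $\varphi+\chi$, so $m$ is the equilibrium
state of $-\varphi$. By Pesin's formula, the entropy of $m$ is
$\chi^u+\chi=\htop(f)$. Thus $m$ is also the equilibrium state of the zero potential.
H\"older potentials with the same equilibrium state are cohomologous up to a constant
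\cite[Proposition 4.5]{Bow}. Hence $\varphi=\log\mu+w\circ f-w$ for a continuous
function $w$.

For a leafwise arc $\gamma$ from $x$ to $y$, put
$D(\gamma)=\int_\gamma\theta-w(y)+w(x)$. Lemma \ref{lem:inv} gives
$D(f\gamma)=D(\gamma)$. Since $D(\gamma)\to0$ as $|\gamma|\to0$, we obtain $D=0$ on
stable and unstable arcs. Summing over the four sides of $R$ gives $\Delta(R)=0$.

\medskip\noindent\emph{Case 3: $\chi>0$ and $\chi^u\ne\log\mu$.} By Lemma
\ref{lem:coord}(d),
\begin{equation}\label{eq:beta}
\beta=\frac{\log\mu}{\log(\lambda\mu)}\in(0,1),\qquad
\lambda^{-\beta}=\mu^{\beta-1}.
\end{equation}
Write $\varphi_n=\sum_{j<n}\varphi\circ f^j$. The volume is ergodic, and $\W^u$ is a
$C^1$ foliation. So for almost every $x$ we have $\varphi_n/n\to\chi^u$ at almost
every point of $\W^u(x)$. Fix such an $x$. By continuity and additivity, it suffices
to treat $R=R(x;[0,s_0],[0,u_0])$ with $s_0,u_0$ small. In what follows, constants
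may depend on $R$ but not on $n$.

Put $q=\lceil\mu^n\rceil$, and divide $[0,u_0]$ into $q$ equal intervals. This divides
$R$ into rectangles $R_1,\dots,R_q$. It divides the unstable side $\gamma$ through $x$
into arcs $\gamma_i$, whose lengths we call $p_i$. By Lemma \ref{lem:thin},
$\area(R_i)\le Cp_i$.

By Lemma \ref{lem:coord}(d), each arc $f^n\gamma_i$ corresponds to a $u$-interval of
length between $u_0/2$ and $u_0$. So $|f^n\gamma_i|$ lies between two positive
constants. For large $n$ the stable sides of all $f^nR_i$ are short. Lemmas
\ref{lem:inv} and \ref{lem:thin}, together with \eqref{eq:scale} and \eqref{eq:beta},
now give
\[
|\Delta(R_i)|=|\Delta(f^nR_i)|\le C\area(f^nR_i)^\beta
\le C\lambda^{-n\beta}p_i^\beta\le Cq^{\beta-1}p_i^\beta .
\]
Summing over $i$, we obtain
\begin{equation}\label{eq:hell}
|\Delta(R)|\le C\sum_{i=1}^q p_i^\beta q^{\beta-1}.
\end{equation}
The right hand side is a Hellinger sum, which compares arc length on $\gamma$ with the
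measure $du$. We show that it tends to zero.

For $y\in\gamma_i$, bounded distortion shows that $p_i$ is comparable to
$e^{-\varphi_n(y)}$. So for almost every $y\in\gamma$, the arc $\gamma_i$ containing
$y$ satisfies
\begin{equation}\label{eq:escape}
\tfrac1n\log(qp_i)\longrightarrow\log\mu-\chi^u\ne0 .
\end{equation}
Fix $\varepsilon\in(0,1)$, and note that
$p_i^\beta q^{\beta-1}=q^{-1}(qp_i)^\beta=p_i(qp_i)^{\beta-1}$. The terms with
$qp_i\le\varepsilon$ contribute at most $\varepsilon^\beta$ to the sum. Those with
$qp_i\ge1/\varepsilon$ contribute at most $\varepsilon^{1-\beta}|\gamma|$. The
remaining terms contribute at most $\varepsilon^{\beta-1}$ times the total length of
the corresponding arcs, and this length tends to zero by \eqref{eq:escape}. Letting
first $n\to\infty$ and then $\varepsilon\to0$ in \eqref{eq:hell}, we conclude that
$\Delta(R)=0$.
\end{proof}

\section{Characterization of the algebraic systems}\label{sec:char}

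So far, the coordinates of Lemma \ref{lem:coord} are only continuous. We now use
Theorem \ref{thm:flat} to differentiate them.

\begin{prop}\label{prop:C1}
Under Assumption \ref{ass}, the flows $T^{s,0}$ and $T^{0,u}$ are generated by
continuous nonvanishing vector fields. The conjugacy $H$ restricts to a $C^1$
diffeomorphism on each leaf of $\F$, and $\W^c$ is a $C^1$ foliation.
\end{prop}

\begin{proof}
We first show that area is a product measure. Fix $x$, and work on the universal
cover of $\F(x)$, with coordinates $(s,u)$. By Theorem \ref{thm:flat}, integrating
$\theta$ from the origin along stable and unstable arcs defines a function $\psi$. It
satisfies $\psi(0,0)=0$, $X\psi=\theta(X)$ and $Y\psi=\theta(Y)$. These derivatives
are continuous, so $\psi$ is $C^1$ for the smooth structure of the leaf.

By \eqref{eq:theta}, the $C^1$ vector fields $e^\psi X$ and $e^{-\psi}Y$ are
divergence free. Hence there are functions $S_x,U_x$, vanishing at the origin, with
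\[
dS_x=e^{\psi}\,\omega(X,\cdot),\qquad dU_x=e^{-\psi}\,\omega(\cdot,Y).
\]
We have $XS_x=YU_x=0$, $YS_x=e^\psi$ and $XU_x=e^{-\psi}$. So $S_x$ is an increasing
function of $s$ alone, $U_x$ is an increasing function of $u$ alone, and
$\omega=dU_x\wedge dS_x$. Writing $S_x(I)$ and $U_x(J)$ for increments, we obtain
\begin{equation}\label{eq:prod}
\area R(x;I,J)=S_x(I)\,U_x(J).
\end{equation}

Next we show that $U_x$ is linear in $u$. For intervals $J,J'$, consider
\[
Q(x)=\frac{\area R(x;I,J)}{\area R(x;I,J')}.
\]
This function is continuous on $M$. By \eqref{eq:prod} it does not depend on $I$, so
it is invariant under $T^{s,0}$. By Lemma \ref{lem:coord}(b), it is then constant on
each leaf of $\F$. In particular $Q(T^{0,u}x)=Q(x)$. This says that the ratio
$c(u)=U_x(J+u)/U_x(J)$ does not depend on $J$. It follows that $c(nu)=c(u)^n$, and
hence
\[
\area R(T^{0,nu}x;I,J)=c(u)^n\area R(x;I,J)\qquad(n\in\Z).
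\]
The left hand side is bounded, so $c(u)=1$. The increments of the continuous function
$U_x$ are thus translation invariant, and $U_x(u)=u\,U_x(1)$. The same argument gives
$S_x(s)=s\,S_x(1)$.

Let $r(u)$ be the signed length of the unstable arc from $x$ to $T^{0,u}x$.
Integrating $dU_x$ along this arc gives
\[
\int_0^{r(u)}e^{-\psi}\,dr=u\,U_x(1).
\]
Since $\psi$ vanishes at $x$, we get $r'(0)=U_x(1)$. This number is positive. It
depends continuously on $x$, because $\theta$ and the arc from $x$ to $T^{0,1}x$ do.
So $T^{0,u}$ is generated by the continuous field $e_u(x)=U_x(1)X(x)$. In the same
way, $T^{s,0}$ is generated by $e_s(x)=S_x(1)Y(x)$.

Finally, take a chart $(v,t)$ from Lemma \ref{lem:coord}(c) and a local primitive
$\tau$ of $\alpha$. The function $\tau$ is constant on the plaques of $\F$ and
strictly monotone along center arcs. It is therefore a continuous, strictly monotone
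function of $t$, and we may use $(v,\tau)$ as coordinates. The resulting
parametrization $\Psi(v_1,v_2,\tau)\in M$ has the partial derivatives
\[
\partial_{v_1}\Psi=b^{-t}e_s\circ\Psi,\qquad
\partial_{v_2}\Psi=b^{t}e_u\circ\Psi,\qquad
\partial_\tau\Psi=e_c\circ\Psi ,
\]
where $e_c$ is the section of $E^c$ with $\alpha(e_c)=1$. They are continuous and
linearly independent. Hence $\Psi$ is a $C^1$ diffeomorphism, and it maps the
$\tau$-lines to center plaques. Since $v$ is a linear coordinate on the leaves of the
model, the claim about $H$ follows as well.
\end{proof}

We now drop Assumption \ref{ass} and state the main result.

\begin{thm}\label{thm:main}
Let $f$ be a $C^\infty$ conservative partially hyperbolic diffeomorphism of a closed
connected three-manifold. Assume that $E^{su}$ is Lipschitz and integrable, with
center exponent $\chi\ge0$, and put $\beta=1-\chi/\htop(f)$. The following are
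equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $E^u$ is leafwise $C^{1,\beta}$.
\item Up to a finite cover and an iterate, $f$ is $C^\infty$ conjugate to a model.
\item $E^s$, $E^c$ and $E^u$ are $C^\infty$.
\end{enumerate}
If $\chi\le0$, the same holds with $E^s$ in place of $E^u$ in {\rm(1)} and $|\chi|$
in place of $\chi$.
\end{thm}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(1) are clear, and the last sentence
follows by passing to $f^{-1}$. Assume (1). After passing to a finite cover and an
iterate, Assumption \ref{ass} holds. By Proposition \ref{prop:C1}, the foliation
$\W^c$ is $C^1$, hence absolutely continuous. If $\chi>0$, then $f$ is Anosov, and (2)
follows from Theorem \ref{thm:LXZ}(c).

Let $\chi=0$, so that the model has type (II), with data $A,B,\rho$. By Theorem
\ref{thm:LXZ}(c), the bundle $E^c$ is smooth. The leaves of the smooth foliation $\F$
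are tori without holonomy. They are therefore the fibers of a smooth fibration
$\pi:M\to\R/\Z$, which we orient by increasing $t$. Choose the coordinate on the base
so that $\pi_*m$ is Lebesgue measure. Then $f$ covers a rotation, say by $\rho'$.

Let $\Phi_t$ be the flow of the smooth section $Z$ of $E^c$ with $d\pi(Z)=1$. It
commutes with $f$. The leaf $F_0=H^{-1}(\T^2\times\{0\})$ is preserved by $\Phi_1$ and
by $g=\Phi_{-\rho'}\circ f$. Since $H$ maps center leaves to $\partial_t$-lines,
$H|_{F_0}$ conjugates $\Phi_1$ to $B$, and $g$ to $AB^j$ for some $j\in\Z$. Changing
$\rho'$ by an integer, we may assume $j=0$.

By Proposition \ref{prop:C1}, $H|_{F_0}$ is a $C^1$ diffeomorphism. In particular,
$g|_{F_0}$ is Anosov. A $C^1$ conjugacy between $C^\infty$ Anosov diffeomorphisms of
$\T^2$ is $C^\infty$ \cite{dlL}. Hence $(v,t)\mapsto\Phi_t(H^{-1}(v,0))$ is a
$C^\infty$ diffeomorphism from $N$ to $M$. It conjugates the model
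$(v,t)\mapsto(Av,t+\rho')$ to $f$.
\end{proof}

The following corollary answers \cite[Question 2]{LXZ}. It also removes the hypothesis
on the center from the classification in that paper.

\begin{cor}\label{cor:answer}
Let $f$ be a $C^\infty$ conservative partially hyperbolic diffeomorphism of a closed
connected three-manifold. If $E^s$ and $E^u$ are $C^{1,1}$, in particular if they are
$C^2$, then all three invariant bundles are $C^\infty$ and $\W^c$ is absolutely
continuous. Up to a finite cover and an iterate, $f$ is $C^\infty$ conjugate to one of
the maps listed in Theorem \ref{thm:LXZ}(d).
\end{cor}

\begin{proof}
The bundle $E^{su}$ is Lipschitz. If it is integrable, then $E^c$ is smooth by Theorem
\ref{thm:main}. Otherwise $E^c$ is smooth by Theorem \ref{thm:LXZ}(b). In both cases
$\W^c$ is absolutely continuous, and Theorem \ref{thm:LXZ}(d) applies.
\end{proof}

\section{Examples}\label{sec:ex}

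We test the hypotheses of Theorem \ref{thm:main} on perturbations of linear maps.
These are examples of the kind introduced by Katok \cite{Mil} and Gogolev \cite{Gog};
see also \cite[\S1.5]{LXZ}. Our only task is to compute the regularity of their
bundles.

Let $L\in\mathrm{SL}(3,\Z)$ have eigenvalues $0<\nu<1\le\lambda<\mu$, so that
$\nu=(\lambda\mu)^{-1}$. If $\lambda=1$, we take $L=A\times\mathrm{id}$ on
$\T^2\times\R/\Z$. Put $\beta=\log\mu/\log(\lambda\mu)$.

\begin{prop}\label{prop:ex}
Let $r<1+\beta$ and $r'<1+1/\beta$. There are conservative partially hyperbolic
diffeomorphisms $f$, arbitrarily $C^\infty$ close to $L$, with the following
properties.
\begin{enumerate}[label=(\alph*)]
\item $E^{su}$ is smooth and integrable, and $1-\chi/\htop(f)=\beta$.
\item $E^u$ is $C^r$ and $E^s$ is $C^{r'}$ on $\T^3$.
\item $\W^c$ is not absolutely continuous.
\end{enumerate}
\end{prop}

\begin{proof}
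Near the origin, use linear coordinates $(s,t,u)$ along the eigenlines of $\nu$,
$\lambda$ and $\mu$. Let $\zeta$ be a smooth bump function that equals one near the
origin. If $\lambda>1$, we choose its support to miss some periodic orbit of $L$. If
$\lambda=1$, we choose it to miss the torus $\{t=1/2\}$. Put $G=su\,\zeta$, let
$g_\varepsilon$ be the flow of $(\partial_sG)\partial_u-(\partial_uG)\partial_s$, and
set $f=L\circ g_\varepsilon$ with $\varepsilon>0$ small.

The map $f$ is conservative and partially hyperbolic. It preserves the constant plane
field spanned by $\partial_s$ and $\partial_u$, and acts on the quotient by $\lambda$.
By the cone criterion, this plane field is $E^{su}$, and so $\chi=\log\lambda$. If
$\lambda>1$, structural stability gives $\htop(f)=\log(\lambda\mu)$. This proves (a).

The bundle $E^u$ is the invariant section of the action of $f$ on slopes in $E^{su}$.
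As $\varepsilon\to0$, the fiber contraction tends to $\nu/\mu$, and the Lipschitz
constant of $f^{-1}$ in the chosen coordinates tends to $1/\nu$. The $C^r$ section
theorem \cite[Theorem 5.18]{Shub} therefore shows that $E^u$ is $C^r$ for small
$\varepsilon$, provided that $(\nu/\mu)\nu^{-r}<1$. This condition is $r<1+\beta$.
Applied to $f^{-1}$, the same theorem shows that $E^s$ is $C^{r'}$ provided that
$(\nu/\mu)\mu^{r'}<1$, which is $r'<1+1/\beta$. This proves (b).

The multiplier of $f$ along $E^u$ at the origin is $\mu e^\varepsilon$. Suppose that
$\W^c$ is absolutely continuous. If $\lambda>1$, Theorem \ref{thm:LXZ}(c) implies that
all periodic orbits have the same exponent along $E^u$. But the orbit that misses the
support of $\zeta$ has exponent $\log\mu$. If $\lambda=1$, then $E^c$ is smooth. Its
holonomy is a smooth conjugacy between the restrictions of $f$ to the invariant tori
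$\{t=0\}$ and $\{t=1/2\}$. But the second restriction is $A$, whose unstable
multiplier is $\mu$. Both cases give a contradiction, which proves (c).
\end{proof}

Thus the exponent in Theorem \ref{thm:main} cannot be lowered, even if the regularity
is required in all directions. For $\lambda>1$ we have $1+1/\beta>2$, so $E^s$ can be
$C^2$ while $\W^c$ is not absolutely continuous. The choice of bundle in the theorem
therefore matters. For a concrete case, take the companion matrix of $z^3-5z^2+6z-1$.
Then $\lambda\approx1.555$ and $\mu\approx3.247$, and the critical regularity is
$1+\beta\approx1.727$.

\section*{Concluding remarks}

Volume preservation is needed for the conclusion of Theorem \ref{thm:main}. Consider
the product of a hyperbolic automorphism of $\T^2$ with a north-south diffeomorphism
of the circle close to the identity. It has smooth invariant bundles and integrable
$E^{su}$, but it is not conjugate to a model.

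The sharpness in Proposition \ref{prop:ex} refers to the H\"older scale. For
conservative Anosov flows in dimension three, Hurder and Katok \cite{HK} locate the
threshold on the finer Zygmund scale. We have not addressed the corresponding
refinement of the case $\chi=0$.

\end{document}
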